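# Causal set approximation of the Einstein–Hilbert action: the Benincasa–Dowker conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $M$ be a compact causally convex region in a globally hyperbolic spacetime of dimension $d$, and let $S_\rho(M)$ be the Benincasa–Dowker–Glaser action of a Poisson sample of intensity $\rho$ in $M$. The Benincasa–Dowker conjecture, with the corner term of Dowker, Liu and Lloyd-Jones, asserts that

$$\lim_{\rho\to\infty}\mathbb E S_\rho(M)=\frac12\int_M R+\int_J\coth\theta ,$$

where the past and future boundaries of $M$ meet along $J$ at the hyperbolic angle $\theta$. We decide the conjecture for regions with spacelike boundaries and no null conjugate points. It is true if $d\le4$. It is false in every dimension $d\ge5$, where the mean action can be unbounded for metrics arbitrarily close to a flat one. Under a transversality condition, which holds for instance in causal diamonds without null cut points, we prove it in all dimensions, with error $O(\rho^{-s})$ for every $s<1/d$. We also obtain the limit $\Box-R/2$ for the mean causal set d'Alembertian in all dimensions.

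## 1. Introduction

In causal set theory a spacetime is replaced by a random sample of its points, of which only the causal order is kept, and one asks how much geometry can be recovered from this order. Let $(N,g)$ be a smooth globally hyperbolic spacetime of dimension $d\ge2$ and signature $(-,+,\dots,+)$, with d'Alembertian $\Box=\operatorname{div}\operatorname{grad}$ and scalar curvature $R$. Let $\mathcal X$ be a Poisson process on $N$ whose intensity is $\rho$ times the volume. Write $y<x$ if $y\ne x$ lies in the causal past of $x$, and let $n(y,x)$ count the points $z\in\mathcal X$ with $y<z<x$. Put $q=\lfloor d/2\rfloor+1$ and define numbers $C_i$, which vanish for $i>q$, by

$$k(s):=\prod_{j=1}^q\Big(1+\frac d{2j}\,s\partial_s\Big)e^{-s}=e^{-s}\sum_{i\ge 0}C_i\frac{s^i}{i!}.$$

The *causal set d'Alembertian*, a Lorentzian counterpart of the graph Laplacian, and the *action* of a region $M$ are

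$$B_\rho f(x)=\rho^{2/d}\Big(\alpha f(x)+\beta\sum_{y\in\mathcal X,\ y<x}C_{n(y,x)}f(y)\Big),$$

$$S_\rho(M)=-\rho^{2/d-1}\Big(\alpha\,\#(\mathcal X\cap M)+\beta\sum_{x,y\in\mathcal X\cap M,\ y<x}C_{n(y,x)}\Big).$$

The usual constants can be written as $\beta=1/G(d/2+1)$ and $\alpha=-\beta G(d/2)$, where

$$G(\lambda)=\frac{2^d\pi^{d/2-1}\,\Gamma(2\lambda/d)\,\Gamma(q+1-\lambda)}{d\,q!\,(4\omega)^\lambda}$$

and $\omega^{d/2}$ is the volume of a Minkowski interval of unit proper time. For $d=4$ this gives $\beta=-\alpha=4/\sqrt6$ and $(C_0,\dots,C_3)=(1,-9,16,-8)$. These definitions are due to Sorkin [19], Benincasa and Dowker [5], and Dowker and Glaser [10, 14]. The action is proposed as a discrete action for gravity, and the Benincasa–Dowker conjecture (see [9]) says that its mean has the correct continuum limit on globally hyperbolic regions. With the corner term proposed by Dowker, Liu and Lloyd-Jones [11], it reads

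$$\lim_{\rho\to\infty}\mathbb E S_\rho(M)=\frac12\int_M R+\int_J\coth\theta. \tag{1.1}$$

The *joint* $J$ is the intersection of the past and future boundaries of $M$, and $\coth\theta=1$ where one of them is null.

The limit (1.1) was verified for some flat two-dimensional regions in [6] and for flat causal diamonds in [8]. Dowker [9] and Machet and Wang [15] verified it to first order in the curvature in further cases, including small diamonds. The operator was analysed in flat space in [1, 10, 19]. Belenchia, Benincasa and Dowker [4] obtained its limit in curved space for $d=4$, under conditions that exclude singularities of the light cone. To our knowledge (1.1) has not been proved for a general curved region, even a small one, and no counterexample has been given.

We prove (1.1) in every dimension when there are no null conjugate points and light cones cross transversally (Theorem 4.1). For spacelike boundaries, transversality can be dropped if $d\le4$ (Theorem 5.2). If $d\ge5$ it cannot be dropped, and the conjecture is false: on $M=[0,1]\times\mathbf T^{d-1}$ there are smooth metrics without conjugate points such that

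$$\limsup_{\rho\to\infty}\rho^{-s}|\mathbb ES_\rho(M)|=\infty\quad\text{for all }s<1-4/d \tag{1.2}$$

(Theorem 5.3). The exponent is optimal.

We start from the method of Giné and Koltchinskii [13] for graph Laplacians. They expand the volume element and the argument of the kernel in normal coordinates, uniformly in the base point, and read off the limit from moments of the kernel in flat space. Our kernel concentrates along the whole light cone, so the expansion is needed uniformly up to the cone and along it. We obtain it from Penrose's rescaling around a null geodesic [18], written in Fermi coordinates as in [7]; such coordinates were used for thin intervals in [4]. Riesz distributions then replace the Gaussian moments. All our results concern expectations. We do not treat null conjugate points, and in their presence (1.1) remains open for $d=3,4$.

## 2. Some Lorentzian geometry

The following facts can be found in [3, 17]. The causal relation $\le$ is closed and the chronological relation $\ll$ is open. A causal curve whose endpoints are not chronologically related is a null geodesic, and no proper subsegment of it has conjugate endpoints. A sequence of causal curves whose endpoints converge to distinct points has a subsequence converging uniformly to a causal curve. Intervals with nearby endpoints lie in convex normal neighborhoods.

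Let $V(y,x)$ be the volume of $\{z:y\ll z\ll x\}$, which is also that of $\{z:y\le z\le x\}$, and let $U=V^{2/d}$. We call $(y,x)$ a *null pair* if $y<x$ but not $y\ll x$. A null pair is *regular* if its points are not conjugate along any null geodesic joining them. These geodesics, parametrized by $[0,1]$, then form a compact discrete set, so there are finitely many. For $\sigma\in\mathbf R^m$ put

$$H(\sigma)=\Big(\sum_{i}(\sigma_i)_+^{d/2}\Big)^{2/d}.$$

**Proposition 2.1.** *Let $(y_0,x_0)$ be a regular null pair, joined by the null geodesics $\gamma_1,\dots,\gamma_m$. Near this pair there are smooth functions $\sigma_1,\dots,\sigma_m$ of $(y,x)$, vanishing at $(y_0,x_0)$, with the following properties.*

(a) *At $(y_0,x_0)$ the gradients of $\sigma_i$ in $y$ and in $x$ are nonzero multiples of $\dot\gamma_i(0)$ and $\dot\gamma_i(1)$. Any three or fewer of the $d_y\sigma_i$ are linearly independent, and the same holds for the $d_x\sigma_i$.*

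(b) *$0\le H(\sigma)^{d/2}-V\le CH(\sigma)^d$, and $U=H(\sigma)$ wherever at most one $\sigma_i$ is positive.*

*Proof.* Fix $i$. For $(y,x)$ near $(y_0,x_0)$ there is a unique geodesic $\gamma(s)=\exp_y(s\xi)$ near $\gamma_i$ with $\gamma(1)=x$. Put $\tau=-g(\xi,\xi)$. Choose, smoothly in $(y,x)$, a null vector $e_0$ with $g(e_0,\xi)=-1$ and an orthonormal basis $e_1,\dots,e_{d-2}$ of $\{\xi,e_0\}^\perp$, and transport them in parallel along $\gamma$. For a small fixed $\delta$,

$$z=\exp_{\gamma(s)}\Big(ue_0+\sum_jw_je_j\Big),\qquad -\delta<s<1+\delta,\quad |u|+|w|<\delta,$$

defines coordinates on a neighborhood $O_i$ of $\gamma$. There are no conjugate points on $\gamma$, so $\exp_y$ and $\exp_x$ have smooth inverses on $O_i$ that send $\gamma$ to radial segments. Let $T_i$ be the set of $z\in O_i$ for which $\exp_y^{-1}z$ is future timelike and $\exp_x^{-1}z$ is past timelike.

By the limit curve property, every timelike curve from $y$ to $x$ lies in some $O_i$ once $(y,x)$ is close enough to $(y_0,x_0)$. A curve in a tangent space that starts at $0$ and has a timelike image under the exponential map stays in one timecone [17, Lemma 5.33]. Hence

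$$\{z:y\ll z\ll x\}=T_1\cup\dots\cup T_m. \tag{2.1}$$

We first locate $T_i$. Let $f_-(z)$ and $f_+(z)$ be minus the squared lengths of $\exp_y^{-1}z$ and $\exp_x^{-1}z$. The Gauss lemma gives their first derivatives on $\gamma$, and they equal $-|w|^2$ at $s=0$ and $s=1$ respectively. Therefore

$$f_-=s(s\tau+2u+r_-)-|w|^2,\qquad f_+=(1-s)\big((1-s)\tau-2u+r_+\big)-|w|^2, \tag{2.2}$$

with smooth $r_\pm=O(u^2+|w|^2)$. The function $-g(\exp_y^{-1}z,e_0)$ vanishes at $s=0$ and equals $s$ on $\gamma$, so it has the sign of $s$. The same argument at $x$ gives

$$T_i=\{0<s<1,\ f_->0,\ f_+>0\}.$$

By (2.2), there is a symmetric matrix $Z(s)$, with $Z(0)=Z(1)=I$, such that

$$(1-s)f_-+sf_+=s(1-s)\tau-\langle Z(s)w,w\rangle+O(u^2+|u||w|+|w|^3). \tag{2.3}$$

When $\tau=0$ and $0<s<1$, the second variation formula gives

$$Z=s(1-s)(Y_-'Y_-^{-1}-Y_+'Y_+^{-1}),$$

where $Y_-$ and $Y_+$ are the Jacobi matrices on $\dot\gamma^\perp/\dot\gamma$ that vanish, with derivative $I$, at $0$ and at $1$. A vector in the kernel of $Z(s)$ would produce a Jacobi field vanishing at both ends. So $Z(s)$ is invertible, and by continuity it is positive definite on $[0,1]$. This persists for small $\tau$.

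For small $\delta$, (2.2) and (2.3) show that on $T_i$

$$\min\{s\tau+2u,\ (1-s)\tau-2u\}>-C(u^2+|w|^2),\qquad c|w|^2\le s(1-s)\tau+Cu^2 .$$

These inequalities give $|u|\le C|\tau|$. If $\tau\le0$ they also give $\tau>-C\tau^2$, which is impossible for small $\tau$. So $T_i$ is empty for $\tau\le0$, and for $\tau>0$

$$|u|\le C\tau,\qquad |w|^2\le C\big(s(1-s)\tau+\tau^2\big)\quad\text{on }T_i. \tag{2.4}$$

To compute the volume of $T_i$, take $\tau$ as one of the coordinates of $(y,x)$ and substitute $\tau=\varepsilon^2$, $u=\varepsilon^2\bar u$, $w=\varepsilon\bar w$. By (2.4), $T_i$ becomes a uniformly bounded set $D_\varepsilon=\{0<s<1,\ F_\pm>0\}$, where $F_\pm=f_\pm/\varepsilon^2$. The functions $F_\pm$ are smooth in all variables, including at $\varepsilon=0$. They are invariant under $(\varepsilon,\bar w)\mapsto(-\varepsilon,-\bar w)$.

We claim that every point has a chart, depending smoothly on $\varepsilon$ near $0$ and on the other parameters, in which $D_\varepsilon$ is a fixed set. At $\varepsilon=0$ we have $\partial_{\bar u}F_-=2s$, so $dF_-\ne0$ for $s>0$. On $\{s=0\}$ there are three cases.

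- Near a point with $\bar w\ne0$ or $\bar u<0$, the set $\{s>0,F_->0\}$ is empty.
- Near a point with $\bar w=0$ and $\bar u>0$, it equals $\{F_->0\}$, and $dF_-\neq0$.
- The origin is a nondegenerate critical point of $F_-$ with value $0$ for all values of the parameters, and $F_+=1$ there. The Morse lemma with parameters maps $D_\varepsilon$ to one nappe of a fixed cone.

The same statements hold for $F_+$ and $\{s=1\}$. Finally, suppose that $F_-=F_+=0$ at a point where their differentials are dependent, with $\varepsilon=0$. The $\bar u$-derivatives force the relation to be $(1-s)dF_-+s\,dF_+=0$. Then (2.3) gives $\bar w=0$ and $s(1-s)=0$. If $s=0$, then $dF_-=0$, so the point is the origin, where $F_+\neq0$. The case $s=1$ is symmetric. Thus the two boundaries meet transversally, and the claim follows from the implicit function theorem.

By a partition of unity, $\operatorname{vol}T_i=|\varepsilon|^dA$, where $A$ is smooth, positive and even in $\varepsilon$. By Whitney's theorem [20], $A$ is a smooth function of $\tau$ and the other parameters. Put $\sigma_i=\tau A^{2/d}$, so that $\operatorname{vol}T_i=(\sigma_i)_+^{d/2}$. The first assertion of (a) follows from the Gauss lemma. The second holds because the geodesics have distinct directions at each end, and a plane contains at most two null lines.

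It remains to bound the overlaps in (2.1). Two of the geodesics cannot meet at an interior point, since a broken null curve would give $y_0\ll x_0$. So, in an auxiliary Riemannian metric, the points with parameters $s$ and $s'$ on two of the perturbed geodesics are at distance at least $c\mu$, where $\mu=s(1-s)+s'(1-s')$. At a point of $T_i\cap T_j$, (2.4) gives $\mu\le C(H+\sqrt{\mu H})$, and hence $\mu\le CH$. So $T_i\cap T_j$ lies within distance $CH$ of $\{y,x\}$, which proves (b). □

For nearby points we use normal coordinates. A smooth time-oriented orthonormal frame identifies $T_xN$ with Minkowski space. We write past causal vectors as $\xi=r(-1,v)$ with $r\ge0$ and $|v|\le1$, so that $\tau(\xi)=r^2(1-|v|^2)$. The volume density in these coordinates is $j_x(\xi)=1-\frac16\operatorname{Ric}(\xi,\xi)+O(|\xi|^3)$. The formula of Myrheim [16] and Gibbons and Solodukhin [12] says that, along each timelike ray, $U(\exp_x\xi,x)=\omega\tau(\xi)(1+Q_x(\xi)+O(r^3))$, where

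$$Q_x(\xi)=\frac{\operatorname{Ric}(\xi,\xi)}{12(d+1)}+\frac{R\,g(\xi,\xi)}{12(d+1)(d+2)} .$$

With the flat d'Alembertian in $\xi$,

$$\Box j_x(0)=-R/3,\qquad (d/2+1)\,\Box Q_x=R/6. \tag{2.5}$$

We need the expansion uniformly up to the light cone.

**Proposition 2.2.** *For $x$ in a compact subset of the domain of the frame there is $r_0>0$ such that*

$$U(\exp_x\xi,x)=\omega\tau(\xi)\big(1+Q_x(\xi)+r^3\vartheta(x,r,v)\big),$$

*where $\vartheta$ is smooth in $x$, $r\in[0,r_0]$ and $v$ in the closed unit ball.*

*Proof.* Pull $g$ back by $\eta\mapsto\exp_x(r\eta)$ and divide it by $r^2$. On a fixed large ball this gives metrics that depend smoothly on $(x,r)$ and equal the Minkowski metric at $r=0$. The volume of the interval from $(-1,v)$ to $0$ in the new metric is $r^{-d}V$.

The proof of Proposition 2.1 applies with $(x,r)$ as additional parameters. It shows that near $r=0$, $|v|=1$ this volume is $(1-|v|^2)^{d/2}$ times a smooth positive function. For $|v|<1$ the Minkowski interval is bounded by two nondegenerate cones that meet transversally, and the same argument with charts gives smoothness without rescaling. By compactness, $U/(\omega\tau)$ is smooth on the stated set. Its Taylor polynomial of degree two in $r$ is $1+Q_x$ for $|v|<1$, and therefore also for $|v|=1$. □

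## 3. Approximation of the d'Alembertian by the mean operator

Put $h=\rho^{-2/d}$. Let $K(t)=k(t^{d/2})$ for $t>0$, and set $K(0)=0$, so that $K(U/h)$ vanishes unless $y\ll x$. The number $n(y,x)$ is Poisson with mean $\rho V(y,x)$, so Mecke's formula gives

$$\mathbb EB_\rho f(x)=\frac\alpha hf(x)+\frac\beta{h^{d/2+1}}\int K\Big(\frac{U(y,x)}h\Big)f(y)\,dy. \tag{3.1}$$

The kernel decays exponentially, and its Mellin transform is

$$\hat K(\lambda)=\int_0^\infty t^{\lambda-1}K(t)\,dt=\frac2d\,\Gamma\Big(\frac{2\lambda}d\Big)\prod_{j=1}^q\Big(1-\frac\lambda j\Big).$$

In particular, $K$ annihilates polynomials of degree less than $q$. This removes the contribution of null pairs.

**Lemma 3.1.** *Let $\varphi$ be smooth on $\mathbf R^m$ and supported in a ball of radius $C\ell$ about $0$, with derivatives of each order $j\le q$ bounded by $C\ell^{-j}$. Then*

$$\int K(H(\sigma)/h)\varphi(\sigma)\,d\sigma=O\big(\ell^m(h/\ell)^{q+1}\big).$$

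*Proof.* By scaling we may take $\ell=1$. Split the integral according to the nonempty set $S$ of indices with $\sigma_i>0$, and integrate out the other variables. This leaves a smooth function $\varphi_S$ of $\sigma_S$. Write $\sigma_S=tp$ with $H(p)=1$. Lebesgue measure becomes $t^{|S|-1}dt$ times a finite measure in $p$. The function $t^{|S|-1}\varphi_S(tp)$ is a polynomial in $t$ of degree less than $q$, plus $O(t^q)$. □

Near a regular null pair, Proposition 2.1(b) gives

$$|K(U/h)-K(H(\sigma)/h)|\le C\rho H^de^{-c\rho H^{d/2}},$$

and the left side vanishes unless two of the $\sigma_i$ are positive. Any two of them can serve as coordinates for $y$. Hence, over a small neighborhood of the pair and uniformly in $x$,

$$\int|K(U/h)-K(H(\sigma)/h)|\,dy=O(h^{d/2+2}). \tag{3.2}$$

Both $q+1$ and $d/2+2$ are at least $(d+3)/2$.

The next lemma evaluates the contribution of the vertex of the cone. Let $\mathcal C$ be the past cone of Minkowski space.

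**Lemma 3.2.** *Let $\mu$ be a finite signed measure on $(0,\infty)$ with $\int t^{-1/2}d|\mu|<\infty$. Suppose that for $\operatorname{Re}\lambda=1/2$*

$$\int t^{-\lambda}d\mu(t)=\int_{\mathcal C}(\omega\tau(\xi))^{-\lambda}\big[\varphi(\xi)-\lambda\psi(\xi)+r^3\vartheta(r,v,\lambda)\big]d\xi. \tag{3.3}$$

*Here $\varphi,\psi\in C_c^\infty(\mathbf R^d)$ and $\psi(0)=0$. The function $\vartheta$ is smooth in $r\ge0$ and $|v|\le1$, vanishes for large $r$, and is entire in $\lambda$, with all derivatives of polynomial growth in vertical strips. Then, for every $\varepsilon>0$,*

$$\frac\alpha h\varphi(0)+\frac\beta{h^{d/2+1}}\int K(t/h)\,d\mu(t)=\Box\big(\varphi-(d/2+1)\psi\big)(0)+O(h^{1/2-\varepsilon}).$$

*Proof.* Denote (3.3) by $\zeta(\lambda)$. Mellin inversion gives

$$\int K(t/h)\,d\mu=\frac1{2\pi i}\int_{\operatorname{Re}\lambda=1/2}\hat K(\lambda)\zeta(\lambda)h^\lambda\,d\lambda .$$

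We have $\tau^{-\lambda}d\xi=r^{d-1-2\lambda}(1-|v|^2)^{-\lambda}dr\,dv$. Integration by parts in $r$, and in $1-|v|^2$ near $|v|=1$, continues $\zeta$ meromorphically with polynomial growth as $|\operatorname{Im}\lambda|\to\infty$. Since $\hat K$ decays exponentially, we may move the contour to $\operatorname{Re}\lambda=(d+3)/2-\varepsilon$, for small $\varepsilon$.

In this range the $r$-integral of the remainder term converges. That term has at most simple poles at $\lambda=1,\dots,q$, and the zeros of $\hat K$ cancel them. For the other terms we use Riesz's formula [2, Section 1.2]:

$$\int_{\mathcal C}\tau^{-\lambda}\phi\,d\xi=2^{d-2\lambda-1}\pi^{d/2-1}\,\Gamma(d/2-\lambda)\,\Gamma(1-\lambda)\,\mathcal R_{d-2\lambda}(\phi),$$

where $\mathcal R_z$ is an entire family of distributions with $\mathcal R_0(\phi)=\phi(0)$ and $\mathcal R_{-2}(\phi)=-\Box\phi(0)$. Since $\Gamma(1-\lambda)\prod_{j\le q}(1-\lambda/j)=\Gamma(q+1-\lambda)/q!$, these terms contribute

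$$G(\lambda)\,\Gamma(d/2-\lambda)\,\mathcal R_{d-2\lambda}(\varphi-\lambda\psi)$$

to $\hat K\zeta$. The only poles crossed are $d/2$ and $d/2+1$. They give

$$G(d/2)h^{d/2}\varphi(0)+G(d/2+1)h^{d/2+1}\,\Box\big(\varphi-(d/2+1)\psi\big)(0),$$

and the definitions of $\alpha$ and $\beta$ finish the proof. □

**Theorem 3.3.** *Let $f\in C_c^\infty(N)$ and $x\in N$. Suppose that every null pair $(y,x)$ with $y\in\operatorname{supp}f$ is regular, and that the null geodesics joining it have linearly independent velocities at $y$. Then, for every $s<1/d$,*

$$\mathbb EB_\rho f(x)=\Box f(x)-\tfrac12R(x)f(x)+O(\rho^{-s}).$$

*Proof.* By a partition of unity we may assume that $f$ is supported near one point $y_0$. If $y_0\not\le x$, the integral in (3.1) vanishes. If $y_0\ll x$, it is exponentially small. If $(y_0,x)$ is a null pair, the $\sigma_i$ are part of a coordinate system for $y$, and the integral is $O(h^{(d+3)/2})$ by (3.2) and Lemma 3.1.

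If $y_0=x$, let $\mu$ be the image under $U(\cdot,x)$ of $f(y)\,dy$ on $\{y\ll x\}$. By Proposition 2.2 it satisfies (3.3) with $\varphi(\xi)=f(\exp_x\xi)j_x(\xi)$ and $\psi=\varphi Q_x$. Lemma 3.2 and (2.5) give $\Box f-Rf/3-Rf/6$. □

## 4. Approximation of the action: transversal crossings

By a *region* we mean a compact set $M=P\cap F$, where $P$ is closed and contains its causal past, and $F$ is closed and contains its causal future. Then $M$ is causally convex, and $\partial P$ and $\partial F$ are Lipschitz hypersurfaces. We require that near each point of $J=\partial P\cap\partial F$ one has $P=\{a\ge0\}$ and $F=\{b\ge0\}$, where $a$ and $b$ are smooth with independent differentials. Their gradients are then causal and oppositely oriented, $J$ is spacelike, and

$$\coth\theta=\frac{g(\nabla a,\nabla b)}{\big(g(\nabla a,\nabla b)^2-g(\nabla a,\nabla a)\,g(\nabla b,\nabla b)\big)^{1/2}} .$$

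If $y\in F$, $x\in P$ and $y\le x$, then both points lie in $M$. Therefore

$$-\mathbb ES_\rho(M)=\frac\alpha h\operatorname{vol}M+\frac\beta{h^{d/2+1}}\int_P\int_FK\Big(\frac{U(y,x)}h\Big)dy\,dx. \tag{4.1}$$

Let $T_y^F$ be $T_yN$ at interior points of $F$, $T_y\partial F$ at points near which $\partial F$ is smooth, and $\{0\}$ elsewhere. Define $T_x^P$ in the same way. A regular null pair $(y,x)$ in $M$ is *transversal* if $d\sigma_1,\dots,d\sigma_m$ are linearly independent on $T_y^F\times T_x^P$.

**Theorem 4.1.** *Let $d\ge2$, and let $M$ be a region all of whose null pairs are regular and transversal. Then, for every $s<1/d$,*

$$\mathbb ES_\rho(M)=\frac12\int_MR+\int_J\coth\theta+O(\rho^{-s}).$$

*Proof.* We split the double integral in (4.1) by a partition of unity. Near a transversal pair there are coordinates that include $\sigma_1,\dots,\sigma_m$ and in which $1_F(y)1_P(x)$ depends only on the remaining coordinates. By (3.2) and Lemma 3.1, such a piece is $O(h^{(d+3)/2})$. Pieces near chronological or causally unrelated pairs are negligible. Only a neighborhood of the diagonal remains, and its analysis uses no assumption on null pairs.

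Take finitely many $\chi_i\in C_c^\infty(N)$ with sum $1$ near $M$. Choose each one supported in the domain of a frame and in one of the following: (i) the interior of $F$; (ii) the interior of $P$; (iii) a small neighborhood of a point of $J$. For a smooth function $\phi$ of $x$ and of any parameters, put

$$I_i[\phi](\xi)=\int\chi_i(x)\,1_P(x)\,1_F(\exp_x\xi)\,\phi\;dx .$$

This is smooth in the parameters and in $\xi$ near $0$. Indeed, in case (i) the factor $1_F$ equals $1$. In case (ii) we use $y=\exp_x\xi$ as the variable of integration. In case (iii) we use $a(x)$ and $b(\exp_x\xi)$ as two of the variables. In each case the domain no longer depends on $\xi$.

Let $\chi\in C_c^\infty(\mathbf R^d)$ have small support and equal $1$ near $0$. As cutoff near the diagonal we use $\sum_i\chi_i(x)\chi(\xi)$, where in the $i$-th term $\xi=\exp_x^{-1}y$ is written in the $i$-th frame. By Proposition 2.2 and the smoothness just proved, Lemma 3.2 applies to the $i$-th term with $\varphi=\chi I_i[j_x]$ and $\psi=\chi I_i[j_xQ_x]$. The values $\varphi(0)$ add up to $\operatorname{vol}M$. Since $j_x-1$ and $Q_x$ vanish to second order at $0$, (2.5) shows that the first term of (4.1) and the diagonal piece together equal

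$$-\frac12\int_MR+\sum_i\Box I_i[1](0)+O(h^{1/2-\varepsilon}). \tag{4.2}$$

We claim that

$$\Box I_i[1](0)=-\int_Pg(\nabla\chi_i,\nabla1_F)-\int_J\chi_i\coth\theta, \tag{4.3}$$

where $\nabla1_F$ is a vector measure on $\partial F$. In case (i) both sides vanish. For the other cases, note that if $1_P$ and $1_F$ are replaced by smooth functions $f_1$ and $f_2$, the left side becomes

$$\int\chi_if_1\Box f_2=-\int f_1\,g(\nabla\chi_i,\nabla f_2)-\int\chi_i\,g(\nabla f_1,\nabla f_2).$$

In case (ii) take $f_1=1$ and let $f_2\to1_F$ in $L^1_{\rm loc}$. In case (iii) take $f_1$ and $f_2$ to be smooth step functions of $a$ and $b$ that tend to the indicators. The changes of variables above show that the left side converges in both cases. In case (iii) the last integral tends to $\int\chi_i\,g(\nabla a,\nabla b)\,\delta(a)\delta(b)$, which equals $\int_J\chi_i\coth\theta$ by the coarea formula. This proves (4.3).

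Since $\sum_i\nabla\chi_i=0$ near $M$, the sum in (4.2) is $-\int_J\coth\theta$. □

**Remark 4.1.** Suppose that $M$ has no null cut points, that is, every null pair in $M$ is regular and has $m=1$. Theorem 4.1 then applies whenever the boundaries are smooth and spacelike, because a null covector cannot vanish on a spacelike hyperplane.

It also applies to a causal diamond $\{p\le z\le p'\}$, $p\ll p'$, without null cut points. By Proposition 2.1 the two cones are smooth in $M$ away from their vertices. A failure of transversality, at $J$ or at a null pair, would give an unbroken null geodesic from $p$ to $p'$, and this geodesic would contain a cut point of $p$. In particular, (1.1) holds for all sufficiently small diamonds in any spacetime, and for all diamonds in spatially flat Friedmann–Lemaître spacetimes over $\mathbf R^{d-1}$.

## 5. Approximation of the action: general crossings

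Two or three sheets of a light cone always cross transversally, but four need not. The next lemma bounds the effect of such crossings.

**Lemma 5.1.** *Let $\phi_1,\dots,\phi_n$ be smooth functions vanishing at the origin of a Euclidean space. Suppose that any three or fewer of their differentials there are independent, and let $\sigma=(\phi_1,\dots,\phi_m)$. For smooth $\chi$ supported close to the origin,*

$$\int\chi\,K(H(\sigma)/h)\prod_{l>m}1\{\phi_l\le0\}=O(h^3).$$

*If $d\ge4$, the integral is $o(h^3)$.*

*Proof.* We begin with an auxiliary statement. Let $\psi_l(t,z)$ and $\eta(t,z)$ be smooth, with $\eta$ compactly supported. Let $r\in\{1,2\}$, and suppose that any $r$ or fewer of the $d_z\psi_l$ are independent on the support of $\eta$. Then, as $t\downarrow0$,

$$I(t):=\int\eta\prod_l1\{\psi_l\le0\}\,dz=(\text{a polynomial of degree}\le r)+o(t^r), \tag{5.1}$$

and the remainder is $O(t^r)$ uniformly in compact families of data.

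For $r=1$, write $I(t)-I(0)$ as a telescoping sum, changing one factor at a time. The term from $\eta$, divided by $t$, converges. The term from the $j$-th indicator is supported where $|\psi_j(0,z)|\le Ct$. Use local coordinates $(\psi_j(0,z),z')$ and substitute $\psi_j(0,z)=t\zeta$. The gradient of a smooth function vanishes almost everywhere on its zero set. So, for almost every $z'$, each $\psi_l$ either has a nonzero limit as $t\to0$, or is such that $\psi_l/t$ tends to a nonconstant affine function of $\zeta$. The indicators therefore converge almost everywhere, and the term divided by $t$ is bounded and converges.

For $r=2$, the zero sets of distinct $\psi_l$ meet in codimension two, and the divergence theorem gives

$$I'(t)=\int\partial_t\eta\prod_l1\{\psi_l\le0\}\,dz-\sum_j\int\eta\,\partial_t\psi_j\,\delta(\psi_j)\prod_{l\ne j}1\{\psi_l\le0\}\,dz .$$

After taking $\psi_j$ as a coordinate in the $j$-th term, every term is covered by the case $r=1$. This proves (5.1).

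Now split the integral of the lemma according to the nonempty set $S$ of indices $i\le m$ with $\sigma_i>0$.

If $|S|\le2$, use $\sigma_S=tp$ as coordinates, as in Lemma 3.1, and apply (5.1) with $r=3-|S|$ to the integral over the remaining variables. For each $p$, the kernel $K(t/h)$ is then integrated against a polynomial of degree at most two plus a remainder that is $o(t^2)$ and uniformly $O(t^2)$. Since $q\ge2$, the result is $O(h^3)$. If $d\ge4$, then $q\ge3$ and the result is $o(h^3)$.

If $|S|\ge3$, use three of the $\sigma_i$, $i\in S$, as coordinates. Write them as $h\zeta$ with $\zeta\in(0,\infty)^3$, and call the other coordinates $z$. The Jacobian gives a factor $h^3$, and the integrand is bounded by $Ce^{-c|\zeta|}$. As before, for almost every $z$, each $\phi_l/h$ tends to $\pm\infty$ or to a nonzero linear form in $\zeta$. For such $z$ the limit of the integrand is a constant multiple of $K(H_z(\zeta))$ restricted to a cone, where $H_z$ is positive and homogeneous of degree one. Its integral over $\zeta$ is a multiple of $\int t^2K(t)\,dt$, which vanishes if $d\ge4$. □

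**Theorem 5.2.** *Let $M$ be a region such that $\partial P$ and $\partial F$ are smooth and spacelike near $M$, and suppose that all null pairs in $M$ are regular. If $d\le4$, then (1.1) holds. If $d\ge5$, then $\mathbb ES_\rho(M)=o(\rho^{1-4/d})$.*

*Proof.* Near a null pair consider the functions $\sigma_i$, together with local defining functions $a(x)$ of $P$ and $b(y)$ of $F$ if these vanish at the pair. Any three of them have independent differentials. For triples with at least two $\sigma_i$ this follows from Proposition 2.1(a), applied in a variable on which the boundary function does not depend. For $(\sigma_i,a,b)$ it holds because $d_y\sigma_i$ is null and $db$ is timelike.

By (3.2) and Lemma 5.1, null pairs contribute $O(h^{2-d/2})$ to (4.1), and $o(h^{2-d/2})$ if $d\ge4$. The rest of (4.1) was evaluated in the proof of Theorem 4.1. □

For $d=2$ there are no null conjugate points, so regularity is automatic. For $d\ge5$ the exponent in Theorem 5.2 cannot be lowered.

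**Theorem 5.3.** *Let $d\ge5$. On $\mathbf R\times\mathbf T^{d-1}$ there are smooth globally hyperbolic metrics without conjugate points, arbitrarily $C^\infty$-close to a flat product metric, such that $M=[0,1]\times\mathbf T^{d-1}$ satisfies (1.2). In particular, (1.1) fails.*

*Proof.* We first study a model crossing of four sheets. On $\mathbf R^4$ let $\Lambda(\sigma)=\sigma_1-\sigma_2+\sigma_3-\sigma_4$. Take $\chi\in C_c^\infty(\mathbf R^4)$ equal to $1$ near $0$, and for $\ell=1,2,4,\dots$ put

$$\Psi_\ell(\kappa)=\int K(H(\sigma))\,\chi(\sigma/\ell)\,\delta(\Lambda(\sigma)-\kappa)\,d\sigma .$$

Write $\chi(\sigma/2)-\chi(\sigma)$ as a finite sum of smooth bumps, on each of which some fixed coordinate satisfies $\sigma_i\ge c$ or $\sigma_i\le-c$. In the corresponding part of $\Psi_{2\ell}-\Psi_\ell$, eliminate $\sigma_i$ with the delta function. In the first case this part is exponentially small in $\ell$. In the second case $H$ does not depend on $\sigma_i$, and Lemma 3.1 with $m=3$ gives $O(\ell^{2-q})=O(1/\ell)$. Both bounds are uniform in $\kappa$ and hold also for the derivatives in $\kappa$. So $\Psi=\lim\Psi_\ell$ exists, $\Psi-\Psi_1$ is smooth, and

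$$\sup_\kappa|\Psi(\kappa)-\Psi_\ell(\kappa)|\le C/\ell. \tag{5.2}$$

Each $\Psi_\ell$ has compact support, so $\Psi$ tends to $0$ at infinity. Lemma 5.1 on the hyperplane $\Lambda=0$ gives $\Psi(0)=0$.

To see that $\Psi$ is not identically zero, write

$$K(H(\sigma))=k\Big(\sum_i(\sigma_i)_+^{d/2}\Big)-1\{\sigma_1,\dots,\sigma_4\le0\}.$$

A derivative of $\Psi_1$ in $\kappa$ can be moved, up to sign, onto any one of the $\sigma_i$. Using $\partial_1\partial_2\partial_3$, we see that the first term contributes a $C^3$ function. For the second term, $\partial_1\partial_2\partial_3\partial_4(\chi1\{\sigma\le0\})$ is the unit mass at $0$ plus measures with bounded densities on faces of positive dimension. The images of the latter under $\Lambda$ have bounded densities. So $\Psi$ is $C^2$, and $\Psi'''$ is locally bounded and jumps by $-1$ at $0$. Put

$$W(\Delta)=\Delta^{-2}\big(2\Delta-\Delta^2-\tfrac12\big)_+^{d/2-1},\qquad \Theta(s)=\int W(\Delta)\Big[\Psi\Big(\frac{2\omega s}\Delta\Big)+\Psi\Big(-\frac{2\omega s}\Delta\Big)\Big]d\Delta .$$

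The weight $W$ is nonnegative and supported in $(1/4,7/4)$, so $\Theta'''$ also jumps at $0$. Since $\Theta$ is even, we can fix $s_0>0$ with $\Theta(s_0)\ne0$.

We now realize the model in a plane wave. Take coordinates $t\in\mathbf R$, $z\in\mathbf R/4\mathbf Z$, $w\in(\mathbf R/4\mathbf Z)^{d-4}$ and $p\in(\mathbf R/\mathbf Z)^2$, and put $u=t+z$, $v=t-z$. For $|e|<1$ let $|\cdot|_e^2$ be the quadratic form whose matrix is the inverse of $\begin{pmatrix}1&e\\ e&1\end{pmatrix}$. Let $\Phi\ge0$ be a small smooth function of period $4$, supported in $[0,1/4]$ modulo $4$, and set

$$g=-dt^2+dz^2+|dw|^2+|dp|^2_{\Phi'(v)} .$$

The level sets of $t$ are spacelike Cauchy surfaces. Along geodesics $v$ and $w$ are affine and the momentum of $p$ is constant. Integrating these equations shows that the exponential maps of the universal cover are diffeomorphisms, so there are no conjugate points.

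Causal curves in $M$ move by at most $1$ in $(z,w)$. The geodesics that can join a causal pair $(y,x)$ in $M$ are therefore indexed by $n\in\mathbf Z^2$. Write $\Delta u,\Delta w,\Delta p$ for the coordinate differences, and $\Delta=v_x-v_y$. The squared proper times are

$$\tau_n=\varsigma-|\Delta p-n|_e^2,\qquad \varsigma=\Delta\cdot\Delta u-|\Delta w|^2,\qquad e=\frac{\Phi(v_x)-\Phi(v_y)}\Delta ,$$

with $e$ extended by continuity at $\Delta=0$. For $\Delta>0$, slice the interval in the cover by $v$, integrate in $u$, and complete the square in $(w,p)$. This shows that its volume is $A(v_y,v_x)(\tau_n)_+^{d/2}$, where $A$ is smooth and positive, and $A^{2/d}\to\omega$ as $\Phi\to0$. So in Proposition 2.1 we may take $\sigma_n=A^{2/d}\tau_n$.

When $\Phi=0$, the geodesics joining a null pair correspond to the lattice points nearest to $\Delta p$, and $\varsigma\le1/2$. There are at most three of them, except on the set $\mathcal Q$ where $\Delta p\equiv(\frac12,\frac12)$ and $\varsigma=\frac12$. Any three of the relevant $\sigma_n$ are independent on $T_y^F\times T_x^P$. If one endpoint is interior, this is Proposition 2.1(a). Otherwise $\Delta t=1$, so $(\Delta z,\Delta w)\ne0$, and the spatial velocities $(\Delta z,\Delta w,\Delta p-n)$ for three corners $n$ of a square are independent. By compactness, for $\Phi$ small in $C^2$, this independence persists and all null pairs outside a small fixed neighborhood of $\mathcal Q$ are transversal.

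Near $\mathcal Q$ number the corners $(0,0),(1,0),(1,1),(0,1)$ from $1$ to $4$. Then

$$\Lambda(\sigma)=\kappa:=\frac{2A^{2/d}e}{1-e^2},$$

which depends only on $v_y$ and $v_x$. By (3.2) and the proof of Theorem 4.1,

$$-\mathbb ES_\rho(M)=\beta h^{-d/2-1}\int_P\int_F\eta\,K(H(\sigma)/h)\,dy\,dx+O(1), \tag{5.3}$$

where $\eta$ is a smooth cutoff equal to $1$ near $\mathcal Q$.

Choose $\ell_0\asymp h^{3/4}$ with $\ell_0/h$ a power of $2$. Decompose $1-\chi(\sigma/\ell_0)$ into the bumps used above, at dyadic scales $\ell\ge\ell_0$. Each piece is either exponentially small or involves only three of the $\sigma_i$ in $H$. In the second case the independence just shown and Lemma 3.1 bound it by $Ch^4/\ell$. These pieces add up to $O(h^{13/4})$.

In the piece with the factor $\chi(\sigma/\ell_0)$, use $v_y,\Delta,\varsigma,\Delta p$ as variables and integrate out the others. Integration over $t_y$ gives $(1-\Delta t)_+$, where $2\Delta t=\Delta+(\varsigma+|\Delta w|^2)/\Delta$. Integration over $\Delta w$ then gives a constant multiple of

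$$\Delta^{-2}(2\Delta-\Delta^2-\varsigma)_+^{d/2-1}.$$

This weight is Lipschitz in $\varsigma$. On the support of the piece $e=O(\ell_0)$ and $\varsigma=\frac12+O(\ell_0)$, and the integral of $|K(H/h)|$ is $O(h\ell_0^2)$. Replacing the weight by $W(\Delta)$ therefore costs $O(h\ell_0^3)=O(h^{13/4})$. For fixed $v_y$ and $\Delta$, the map $(\varsigma,\Delta p)\mapsto(\sigma_1,\sigma_2,\sigma_3)$ has constant Jacobian. By (5.2), the double integral in (5.3) equals

$$h^3\mathcal M(h)+O(h^{13/4}),\qquad \mathcal M(h)=\iint m(v_y,v_x)\,W(\Delta)\,\Psi(\kappa/h)\,dv_y\,d\Delta. \tag{5.4}$$

Here $m$ collects the Jacobian and the volume densities, and it tends uniformly to a constant $m_0>0$ as $\Phi\to0$.

On the support of $W$, at most one of $v_x,v_y$ lies in the support of $\Phi$. Calling that one $v$, we get

$$\mathcal M(h)=\int_0^{1/4}\Theta_\Phi\big(v,\Phi(v)/h\big)\,dv .$$

The functions $\Theta_\Phi(v,s)$ are bounded and tend to $0$ as $s\to0$ or $s\to\infty$, uniformly in $v$ and in small $\Phi$. Moreover, $\Theta_\Phi(v,s_0)\to m_0\Theta(s_0)$ uniformly in $v$ as $\Phi\to0$.

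It remains to choose $\Phi$. Take disjoint open intervals $I_j\subset[0,1/4]$ of lengths $2^{-j-2}$, $j\ge1$. Take $\psi_j\in C_c^\infty(I_j)$ with $0\le\psi_j\le1$ and $\psi_j=1$ on all but a small fixed fraction of $I_j$. Put

$$\Phi=s_0\sum_jh_j\psi_j ,\qquad h_j\le 2^{-j^2}.$$

If the $h_j$ decrease fast enough, $\Phi$ is smooth and as small as we wish in $C^\infty$. The interval $I_j$ then contributes at least $\frac12m_0|\Theta(s_0)|\,|I_j|$ in absolute value to $\mathcal M(h_j)$. The contribution of the intervals $I_i$ with $i<j$ tends to $0$ as $h_j\to0$, by dominated convergence. The contribution of those with $i>j$ tends to $0$ with $h_{j+1}/h_j$. We can therefore choose the $h_j$ successively so that both are at most $4^{-j}$.

For large $j$ this gives $|\mathcal M(h_j)|\ge c2^{-j}$, which dominates $h_j^{1/4}$. By (5.3) and (5.4), at $\rho_j=h_j^{-d/2}$,

$$|\mathbb ES_{\rho_j}(M)|\ge c\,2^{-j}\rho_j^{\,1-4/d},$$

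and (1.2) follows. □

**Remark 5.1.** Proposition 2.1 does not cover conjugate pairs. For $d=4$, a formal scaling argument at a generic cusp of the light cone suggests a term of order $\rho^{3/14}$ in the mean action. We have neither justified that expansion nor shown that its coefficient is nonzero.
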